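\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\MO}{\mathrm{MO}}
\newcommand{\om}{\omega}
\newcommand{\z}{\zeta}
\newcommand{\e}{\varepsilon}
\newcommand{\hw}{\widehat{\omega}}
\newcommand{\hn}{\widehat{\nu}}

\begin{document}

\title[Hankel operators and truncated Bergman projections]{Hankel operators induced by radial Bekoll\'e--Bonami weights: a short proof by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}


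\begin{abstract}
Let $1<p\le q<\infty$, let $\om$ be a two-sided doubling radial weight, and let $\nu$ be a radial Bekoll\'e--Bonami weight. Pel\'aez, Per\"al\"a and R\"atty\"a proved that the big Hankel operators $H^\nu_f$ and $H^\nu_{\overline f}$ are both bounded from $A^p_\om$ to $L^q_\nu$ exactly when $f$ has bounded weighted mean oscillation. We give a short proof. A standard Bergman projection, truncated to a large hyperbolic disc, still reproduces analytic functions up to a constant factor, and the discarded part is small enough to be absorbed. The symbol is neither decomposed nor smoothed, and no $\overline\partial$-equation is solved. The description of the anti-analytic symbols is recovered as well.
\end{abstract}

\maketitle

\section{Introduction and main results}

We write $\Hol(\D)$ for the analytic functions on the unit disc $\D$, $H^\infty$ for the bounded ones, and $dA$ for area measure normalized to have total mass one. By a weight we mean a non-negative function $\om\in L^1(dA)$ with positive integral. We put $\om(E)=\int_E\om\,dA$, $L^p_\om=L^p(\om\,dA)$ and $A^p_\om=L^p_\om\cap\Hol(\D)$. For a radial weight, $\hw(z)=\int_{|z|}^1\om(t)\,dt$ is always assumed to be positive and finite on $\D$. If $\nu$ is radial and $B^\nu_z$ are the reproducing kernels of $A^2_\nu$, the associated Bergman projection is
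$$
P_\nu F(z)=\int_\D F(\z)\overline{B^\nu_z(\z)}\nu(\z)\,dA(\z),\quad z\in\D.
$$
For $\eta>-1$, the measure $dA_\eta=(\eta+1)(1-|z|^2)^\eta\,dA$ gives the standard projection and its maximal version,
$$
P_\eta F(z)=\int_\D\frac{F(\z)\,dA_\eta(\z)}{(1-z\overline\z)^{2+\eta}},\qquad
P^+_\eta F(z)=\int_\D\frac{F(\z)\,dA_\eta(\z)}{|1-z\overline\z|^{2+\eta}}.
$$
For $1<q<\infty$, the Bekoll\'e--Bonami class $B_q(\eta)$ consists of the weights $\nu$ for which $P_\eta$ is bounded on $L^q_\nu$, and $B_q=\bigcup_{\eta>-1}B_q(\eta)$.

This note concerns the big Hankel operator
$$
H^\nu_f(g)=fg-P_\nu(fg),\quad f\in L^1_\nu,\quad g\in H^\infty.
$$
It is called bounded from $A^p_\om$ to $L^q_\nu$ if $\|H^\nu_f(g)\|_{L^q_\nu}\le C\|g\|_{A^p_\om}$ on the dense subspace $H^\infty$. Axler~\cite{Axler} treated anti-analytic symbols on the unweighted Bergman space. For general symbols, the link with mean oscillation in the Bergman metric was developed in \cite{Zhu87,BBCZ,Zhu92}. Pau, Zhao and Zhu~\cite{PZZ} dealt with two standard weights and $1<p\le q<\infty$, and Pel\'aez, Per\"al\"a and R\"atty\"a~\cite{PPR} extended their theorem to the following setting.

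A radial weight $\om$ belongs to $\DDD$ if there are constants $C_1,C_2,K>1$ such that
$$
C_1\,\hw\Big(1-\frac{1-t}{K}\Big)\le\hw(t)\le C_2\,\hw\Big(\frac{1+t}{2}\Big),\quad 0\le t<1.
$$
Let $\beta(z,\z)$ be the hyperbolic distance and $\Delta(z,r)=\{\z:\beta(z,\z)<r\}$. Set
$$
W(z)=\big(\hw(z)(1-|z|)\big)^{\frac1p},\qquad
\gamma(z)=\frac{\big(\hn(z)(1-|z|)\big)^{\frac1q}}{W(z)}.
$$
Denote by $\widehat f_{r,\nu}(z)$ the mean of $f$ over $\Delta(z,r)$ with respect to $\nu\,dA$, and let
$$
\MO_{\nu,q,r}(f)(z)=\left(\frac1{\nu(\Delta(z,r))}\int_{\Delta(z,r)}|f-\widehat f_{r,\nu}(z)|^q\,\nu\,dA\right)^{\frac1q}.
$$
The space $\BMO(\Delta)=\BMO(\Delta)_{\om,\nu,p,q}$ is defined by the finiteness of
$$
\|f\|_{\BMO(\Delta)}=\sup_{z\in\D}\gamma(z)\MO_{\nu,q,r}(f)(z).
$$
In \cite{PPR} the radius $r$ is taken sufficiently large. For radial $\nu\in B_q$ every $r>0$ gives the same space, see Lemma~\ref{le:bmo}. Our purpose is to give a short proof of the main result of that paper, \cite[Theorem~1]{PPR}.

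\begin{theorem}\label{th:main}
Let $1<p\le q<\infty$ and $\om\in\DDD$, let $\nu\in B_q$ be radial, and let $f\in L^q_\nu$. The operators $H^\nu_f$ and $H^\nu_{\overline f}$ are both bounded from $A^p_\om$ to $L^q_\nu$ if and only if $f\in\BMO(\Delta)_{\om,\nu,p,q}$. Moreover,
$$
\|H^\nu_f\|_{A^p_\om\to L^q_\nu}+\|H^\nu_{\overline f}\|_{A^p_\om\to L^q_\nu}\asymp\|f\|_{\BMO(\Delta)}.
$$
\end{theorem}

The difficult half is the sufficiency. Following \cite{Zhu92,PZZ}, the proof in \cite{PPR} splits $f$ into a part with bounded averages and a part with bounded oscillation. The increments of the second part between arbitrary points are estimated by a function of two variables built from $\hw$ and $\hn$. The resulting integral operator is then bounded on five separate regions, with the help of a two-weight inequality. This decomposition is still the tool used in recent work on the class $\DDD$, such as \cite{DGHY}. A second method, due to Luecking~\cite{Luecking} and developed for one regular weight by Hu and Lu~\cite{HuLu}, also splits the symbol, and handles a smooth part by solving a $\overline\partial$-equation with estimates. Hu, Li and Wagner~\cite{HLW} study the related commutators on weighted $L^2$-spaces, by sparse domination for analytic symbols and under an additional regularity assumption on the weight for general ones.

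Our argument needs none of these steps. For a suitable $s$, write $P_s=L+T$, where $LF(z)$ is the part of the integral $P_sF(z)$ taken over $\Delta(z,R)$. By M\"obius invariance, $L$ multiplies every analytic function by the same constant $c$. Therefore $u=F-P_sF$ satisfies
\begin{equation}\label{eq:key}
cu+Tu=cF-LF.
\end{equation}
As $R\to\infty$, we have $c\to1$ and $\|T\|_{L^q_\nu\to L^q_\nu}\to0$, so $u$ is controlled by the right-hand side. For $F=fg$ with $g$ analytic, that side equals
$$
\int_{\Delta(z,R)}\frac{(f(z)-f(\z))\,g(\z)}{(1-z\overline\z)^{2+s}}\,dA_s(\z).
$$
It involves only the oscillation of $f$ on a disc of fixed radius, which is what the hypothesis controls.

We have not seen \eqref{eq:key} used in this way, but its ingredients are familiar. Inverting an operator close to the identity is the method of Coifman and Rochberg~\cite{CR}, and the smallness of off-diagonal tails underlies the localization theory of \cite{IMW}. A truncated commutator and an absorption also appear in \cite{KW}, which follows Isralowitz; there the radius is small and the inequality goes in the opposite direction. The local-to-global estimate that we obtain, Proposition~\ref{pr:local}, is of the type introduced by Luecking~\cite{Luecking}. Our proof of the necessity is that of \cite{PZZ} and \cite[Proposition~15]{PPR}, written compactly. The facts on weights in Section~\ref{s:aux} are known, and we prove them so that no lemma of \cite{PPR} is needed. Beyond textbook material, we quote only the theorem of Bekoll\'e and Bonami.

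Section~\ref{s:bmo} restates the $\BMO(\Delta)$ condition, Section~\ref{s:trunc} contains the truncation argument, and Theorem~\ref{th:main} is proved in Section~\ref{s:proof}. In Section~\ref{s:anti} we deduce the second theorem of \cite{PPR}.

\begin{theorem}\label{th:anti}
Let $p,q,\om,\nu$ be as in Theorem~\ref{th:main}, and let $f\in A^1_\nu$. The operator $H^\nu_{\overline f}$ is bounded from $A^p_\om$ to $L^q_\nu$ if and only if $\sup_{z\in\D}(1-|z|)|f'(z)|\gamma(z)<\infty$.
\end{theorem}

As usual, $q'=q/(q-1)$. We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Unless stated otherwise, $C$ may depend on the weights, the exponents and the fixed hyperbolic radii, but not on the functions or points involved.

\section{Auxiliary results}\label{s:aux}

We use freely the following standard facts, see \cite[Chapter~4]{ZhuBook}. With $\varphi_z(\z)=(z-\z)/(1-\overline z\z)$,
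\begin{equation}\label{eq:mob}
1-\tanh^2\beta(z,\z)=1-|\varphi_z(\z)|^2=\frac{(1-|z|^2)(1-|\z|^2)}{|1-z\overline\z|^2}.
\end{equation}
For fixed $r$, the disc $\Delta(z,r)$ has area comparable to $(1-|z|)^2$, and $1-|\z|\asymp1-|z|\asymp|1-z\overline\z|$ for $\z\in\Delta(z,r)$. The projection $P_s$ reproduces the analytic functions in $L^1(dA_s)$. We fix a sequence $\{a_j\}$ that is maximal subject to $\beta(a_i,a_j)\ge1$ for $i\ne j$. The discs $\Delta(a_j,1)$ cover $\D$, and for each $r$ the discs $\Delta(a_j,r)$ have bounded overlap. Finally, $M_p(t,g)$ is the $L^p$-mean of $g$ on the circle $|z|=t$.

If $\om\in\DDD$, iterating the two defining inequalities gives $\alpha=\alpha(\om)>0$ and $\kappa=\kappa(\om)>0$ such that
\begin{equation}\label{eq:D}
\Big(\frac{1-t}{1-x}\Big)^{\alpha}\lesssim\frac{\hw(t)}{\hw(x)}\lesssim\Big(\frac{1-t}{1-x}\Big)^{\kappa},\quad 0\le t\le x<1.
\end{equation}
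In particular, $\hw(\z)\asymp\hw(z)$ for $\z\in\Delta(z,r)$.

For an arc $I\subset\partial\D$ of normalized length $|I|\le1$, let $S(I)=\{te^{i\theta}:e^{i\theta}\in I,\ 1-|I|\le t<1\}$. The following theorem is from \cite{BB,Bek}; see also \cite{PottReguera}.

\begin{lettertheorem}\label{th:BB}
Let $1<q<\infty$ and $\eta>-1$, and let $v$ be a weight. The following statements are equivalent:
\begin{itemize}
\item[\rm(i)] $v\in B_q(\eta)$;
\item[\rm(ii)] $P^+_\eta$ is bounded on $L^q_v$;
\item[\rm(iii)] uniformly over all arcs $I$,
\begin{equation}\label{eq:BB}
\left(\int_{S(I)}v\,dA\right)^{\frac1q}\left(\int_{S(I)}(1-|z|^2)^{\eta q'}v^{-\frac{q'}{q}}\,dA\right)^{\frac1{q'}}\lesssim|I|^{2+\eta}.
\end{equation}
\end{itemize}
\end{lettertheorem}

Let $\nu\in B_q(\eta)$. By H\"older's inequality and \eqref{eq:BB},
\begin{equation}\label{eq:holder}
\frac1{|I|^{2+\eta}}\int_{S(I)}|F|\,dA_\eta\lesssim\left(\frac1{\nu(S(I))}\int_{S(I)}|F|^q\nu\,dA\right)^{\frac1q},
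\end{equation}
and in particular $L^q_\nu\subset L^1(dA_\eta)$. Since $1-|z|^2\le2|I|$ on $S(I)$, condition \eqref{eq:BB} persists when $\eta$ is increased. Thus \emph{$P_s$ is a bounded projection of $L^q_\nu$ onto $A^q_\nu$ for every $s\ge\eta$}.

\begin{lemma}\label{le:nu}
Let $1<q<\infty$ and let $\nu\in B_q(\eta)$ be radial. Then
\begin{itemize}
\item[\rm(i)] $\nu\in\DDD$;
\item[\rm(ii)] $\nu(\Delta(z,r))\asymp\hn(z)(1-|z|)$ on $\D$ for each fixed $r>0$;
\item[\rm(iii)] $(1-|z|^2)^{-\e q}\nu(z)\in B_q(\eta)$ for some $\e>0$.
\end{itemize}
\end{lemma}

\begin{proof}
If $E\subset S(I)$ and $A_\eta(E)\gtrsim|I|^{2+\eta}$, then \eqref{eq:holder} with $F=\chi_E$ gives
$$
\nu(E)\asymp\nu(S(I))\asymp|I|\,\hn(1-|I|).
$$
Take $|I|=1-t$, and let $E$ be in turn the parts of $S(I)$ outside and inside the circle $|z|=\frac{1+t}2$. We obtain $\hn(t)\lesssim\hn(\frac{1+t}2)$ and $\hn(t)\lesssim\hn(t)-\hn(\frac{1+t}2)$, which is (i) with $K=2$. For (ii), take $E=\Delta(z,r)$ and an arc with $E\subset S(I)$ and $|I|\asymp1-|z|$.

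By \eqref{eq:D}, the part of $S(I)$ where $2^{-n-1}|I|<1-|z|\le2^{-n}|I|$ has $\nu$-measure at most $C2^{-n\alpha(\nu)}\nu(S(I))$. Hence, for $0<\e q<\alpha(\nu)$, replacing $\nu$ by $(1-|z|^2)^{-\e q}\nu$ multiplies the first factor in \eqref{eq:BB} by at most $C|I|^{-\e}$. It multiplies the second factor by at most $(2|I|)^\e$, and (iii) follows.
\end{proof}

The weight $\om$ enters the proof of Theorem~\ref{th:main} through two estimates.

\begin{lemma}\label{le:om}
Let $\om\in\DDD$, $0<p,r<\infty$ and $pN>\kappa(\om)+1$. Then
\begin{gather}
\sum_jW(a_j)^p\sup_{\Delta(a_j,r)}|g|^p\lesssim\|g\|^p_{A^p_\om},\quad g\in\Hol(\D),\label{eq:sample}\\
\big\|(1-\overline az)^{-N}\big\|_{A^p_\om}\lesssim W(a)(1-|a|)^{-N},\quad a\in\D.\label{eq:test}
\end{gather}
\end{lemma}

\begin{proof}
Let $\widetilde\om(z)=\hw(z)/(1-|z|)$. By subharmonicity, the $j$th term in \eqref{eq:sample} is at most $C\int_{\Delta(a_j,r+1)}|g|^p\widetilde\om\,dA$, so the sum is at most $C\|g\|^p_{A^p_{\widetilde\om}}$. By \eqref{eq:D}, $\int_t^1\widetilde\om(x)\,dx\lesssim\int_t^1\om(x)\,dx$ for all $t$. The function $tM_p^p(t,g)$ is non-decreasing, so its superlevel sets are intervals ending at $1$. Hence $\|g\|_{A^p_{\widetilde\om}}\lesssim\|g\|_{A^p_\om}$, which proves \eqref{eq:sample}.

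Integrating over circles bounds the $p$th power of the norm in \eqref{eq:test} by $C\int_0^1(1-t|a|)^{1-pN}\om(t)\,dt$. By \eqref{eq:D}, the integral of $\om$ over the set of $t$ with $2^n\le\frac{1-t|a|}{1-|a|}<2^{n+1}$ is at most $C2^{n\kappa}\hw(a)$. Summing over $n\ge0$ gives \eqref{eq:test}.
\end{proof}

The last auxiliary result is contained in \cite[Proposition~6]{PPR}. We use the same Schur test. The kernel estimate, taken there from \cite[Theorem~1]{PR}, is derived here by the classical Cauchy--Schwarz and Parseval argument of Carlson and Beurling.

\begin{proposition}\label{pr:P}
If $\nu\in\DDD$ and $1<q<\infty$, then $P_\nu$ is a bounded projection of $L^q_\nu$ onto $A^q_\nu$.
\end{proposition}

\begin{proof}
Let $\nu_x=\int_0^1t^x\nu(t)\,dt$. Then $\overline{B^\nu_z(\z)}=k(z\overline\z)$, where $k(z)=\sum_{n\ge0}b_nz^n$ and $b_n=1/(2\nu_{2n+1})$. Integration over circles shows that $P_\nu h=h$ for $h\in A^1_\nu$, so only the boundedness needs proof.

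Since $\nu_x=\int_0^1\hn(t^{1/x})\,dt$ and $\hn(t)\lesssim\hn(\sqrt t)$, we have $\nu_x\lesssim\nu_{2x}$. The inequality $n(1-t^2)t^{n-1}\le2$ now gives
$$
0\le n(\nu_{2n-1}-\nu_{2n+1})\le2\nu_n\lesssim\nu_{2n-1},\quad n\ge1,
$$
that is, $0\le n(b_n-b_{n-1})\lesssim b_n$. Thus the coefficient of $z^{n-1}$ in $(1-z)k'(z)$, which is $n(b_n-b_{n-1})+b_{n-1}$, is $O(b_n)$. For $0<t<1$ and $x=\frac{3+t}4\ge t^{1/4}$ we have $\nu_{2n+1}\ge x^{2n+1}\hn(x)\gtrsim t^{\frac{n-1}2}\hn(t)$. By the Cauchy--Schwarz inequality and Parseval's identity,
$$
M_1(t,k')\le M_2\Big(t,\frac1{1-z}\Big)M_2\big(t,(1-z)k'\big)
\lesssim\bigg(\frac1{1-t}\sum_{n\ge1}b_n^2t^{2n-2}\bigg)^{\frac12}\lesssim\frac1{(1-t)\hn(t)}.
$$
Integrating in $t$ and using \eqref{eq:D}, we get $M_1(t,k)\lesssim1/\hn(t)$. Since $\hn(t|z|)\ge\max\{\hn(t),\hn(z)\}$, the substitution $y=\hn(t)$ yields, for $0<\tau<1$,
$$
\int_\D|k(z\overline\z)|\,\hn(\z)^{-\tau}\nu(\z)\,dA(\z)\lesssim\int_0^\infty\frac{y^{-\tau}\,dy}{\max\{y,\hn(z)\}}=\frac{\hn(z)^{-\tau}}{\tau(1-\tau)}.
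$$
The cases $\tau=1/q$ and $\tau=1/q'$ are the two conditions of Schur's test \cite[Theorem~3.6]{ZhuBook} for the symmetric kernel $|k(z\overline\z)|$ and the test function $\hn^{-1/(qq')}$.
\end{proof}

\section{The mean oscillation condition}\label{s:bmo}

Write $\|F\|_{z,r}=\|F\chi_{\Delta(z,r)}\|_{L^q_\nu}$ and
$$
[f]_r=\sup_{z\in\D}\ \min_{\lambda\in\C}\frac{\|f-\lambda\|_{z,r}}{W(z)}.
$$

\begin{lemma}\label{le:bmo}
Let $p,q,\om,\nu$ be as in Theorem~\ref{th:main}, and let $r,R>0$. Then
$$
\sup_{z\in\D}\gamma(z)\MO_{\nu,q,r}(f)(z)\asymp[f]_r\asymp[f]_R.
$$
\end{lemma}

\begin{proof}
H\"older's inequality gives $\|f-\widehat f_{r,\nu}(z)\|_{z,r}\le2\|f-\lambda\|_{z,r}$ for all $\lambda\in\C$, and Lemma~\ref{le:nu}(ii) gives $\gamma(z)\asymp\nu(\Delta(z,r))^{1/q}/W(z)$. This proves the first relation.

For the second, it suffices by symmetry to show $[f]_R\lesssim[f]_r$. Let $\lambda_z$ minimize $\|f-\lambda\|_{z,r}$. If $\beta(z,\z)\le r/2$, then $\Delta(z,r/2)\subset\Delta(z,r)\cap\Delta(\z,r)$. The triangle inequality on this smaller disc gives $|\lambda_z-\lambda_\z|\lesssim[f]_r/\gamma(z)$. Taking at most $1+2R/r$ such steps, we get the same bound for all $\z\in\Delta(z,R)$, and hence $\|f-\lambda_z\|_{\z,r}\lesssim[f]_rW(z)$ for these $\z$. A number of the discs $\Delta(\z,r)$ depending only on $r$ and $R$ covers $\Delta(z,R)$, so $\|f-\lambda_z\|_{z,R}\lesssim[f]_rW(z)$.
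\end{proof}

\section{Truncation of the Bergman projection}\label{s:trunc}

The next proposition is the main step. It says that a function which is locally close to analytic functions is close to its projection.

\begin{proposition}\label{pr:local}
Let $1<q<\infty$ and let $\nu\in B_q$ be radial. There exists $r_0=r_0(\nu,q)>0$ such that
$$
\|F-P_\nu F\|^q_{L^q_\nu}\lesssim\sum_j\|F-h_j\|^q_{a_j,r_0}
$$
for all $F\in L^q_\nu$ and all sequences $\{h_j\}\subset\Hol(\D)$.
\end{proposition}

\begin{proof}
Fix $\eta$ with $\nu\in B_q(\eta)$, take $\e$ from Lemma~\ref{le:nu}(iii), and put $s=\eta+2\e$. For $R>0$ let $\delta=1-\tanh^2R$, and define
$$
LF(z)=\int_{\Delta(z,R)}\frac{F(\z)\,dA_s(\z)}{(1-z\overline\z)^{2+s}},\qquad T=P_s-L.
$$

\smallskip
\noindent\textbf{Step 1: the local part.} For $h\in\Hol(\D)$, the substitution $\z=\varphi_z(w)$ and the mean value property give
\begin{equation}\label{eq:L}
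Lh(z)=\int_{|w|<\tanh R}\frac{h(\varphi_z(w))}{(1-\overline zw)^{2+s}}\,dA_s(w)=c\,h(z),\qquad c=1-\delta^{s+1}.
\end{equation}

\smallskip
\noindent\textbf{Step 2: the tail.} If $\z\notin\Delta(z,R)$, then the quantity in \eqref{eq:mob} is at most $\delta$, and so
$$
\frac{(1-|\z|^2)^s}{|1-z\overline\z|^{2+s}}\le\delta^\e\,\frac{(1-|\z|^2)^\e}{(1-|z|^2)^\e}\,\frac{(1-|\z|^2)^\eta}{|1-z\overline\z|^{2+\eta}}.
$$
Put $v(z)=(1-|z|^2)^{-\e q}\nu(z)$ and $G(z)=(1-|z|^2)^\e|F(z)|$. Since $v\in B_q(\eta)$, Theorem~\ref{th:BB} yields
$$
\|TF\|_{L^q_\nu}\lesssim\delta^\e\|P^+_\eta G\|_{L^q_v}\lesssim\delta^\e\|G\|_{L^q_v}=\delta^\e\|F\|_{L^q_\nu},
$$
with constants independent of $R$. We can therefore fix $R$ so large that $c-\|T\|_{L^q_\nu\to L^q_\nu}\ge\frac12$. Note that $L=P_s-T$ is bounded on $L^q_\nu$.

\smallskip
\noindent\textbf{Step 3: absorption.} The function $u=F-P_sF$ belongs to $L^q_\nu$. It satisfies $P_su=0$, that is, $Lu=-Tu$. Since $P_sF$ is analytic, \eqref{eq:L} gives
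$$
cF-LF=cu-Lu=cu+Tu,
$$
and hence $\|u\|_{L^q_\nu}\le2\|cF-LF\|_{L^q_\nu}$. By Proposition~\ref{pr:P}, $F-P_\nu F=u-P_\nu u$ and
\begin{equation}\label{eq:absorb}
\|F-P_\nu F\|_{L^q_\nu}\lesssim\|u\|_{L^q_\nu}\le2\|cF-LF\|_{L^q_\nu}.
\end{equation}

\smallskip
\noindent\textbf{Step 4: localization.} Let $r_0=R+1$ and $F_j=(F-h_j)\chi_{\Delta(a_j,r_0)}$. If $z\in\Delta(a_j,1)$, then $\Delta(z,R)\subset\Delta(a_j,r_0)$, so \eqref{eq:L} shows that $cF-LF=cF_j-LF_j$ on $\Delta(a_j,1)$. These discs cover $\D$, and therefore
$$
\|cF-LF\|^q_{L^q_\nu}\le\sum_j\|cF_j-LF_j\|^q_{L^q_\nu}\lesssim\sum_j\|F_j\|^q_{L^q_\nu}.
$$
Together with \eqref{eq:absorb}, this is the assertion.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{s:proof}

By Lemma~\ref{le:bmo}, we may work with $[f]=[f]_{r_0}$, where $r_0$ is given by Proposition~\ref{pr:local}.

\smallskip
\noindent\textbf{Sufficiency.} Assume $[f]<\infty$, and choose $\lambda_j\in\C$ with $\|f-\lambda_j\|_{a_j,r_0}\le[f]W(a_j)$. For $g\in H^\infty$, apply Proposition~\ref{pr:local} with $F=fg$ and $h_j=\lambda_jg$. Using $p\le q$ and then \eqref{eq:sample}, we obtain
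\begin{align*}
\|H^\nu_f(g)\|_{L^q_\nu}
&\lesssim[f]\bigg(\sum_jW(a_j)^q\sup_{\Delta(a_j,r_0)}|g|^q\bigg)^{\frac1q}\\
&\le[f]\bigg(\sum_jW(a_j)^p\sup_{\Delta(a_j,r_0)}|g|^p\bigg)^{\frac1p}
\lesssim[f]\,\|g\|_{A^p_\om}.
\end{align*}
Since $[\overline f]=[f]$, the same bound holds for $H^\nu_{\overline f}$.

\smallskip
\noindent\textbf{Necessity.} Assume that the sum $M$ of the two operator norms is finite. Fix $s$ so large that $\nu\in B_q(s)$ and $p(2+s)>\kappa(\om)+1$. For $a\in\D$ put
$$
K_a(z)=(1-\overline az)^{-2-s},\qquad\phi=P_\nu(fK_a),\qquad\psi=P_\nu(\overline fK_a)/K_a.
$$
Both $K_a$ and $1/K_a$ belong to $H^\infty$, so $\phi,\psi\in A^q_\nu$ by Proposition~\ref{pr:P}. Moreover,
$$
fK_a-\phi=H^\nu_f(K_a),\qquad|fK_a-\overline\psi K_a|=|H^\nu_{\overline f}(K_a)|,
$$
and hence $\|\phi-\overline\psi K_a\|_{L^q_\nu}\le M\|K_a\|_{A^p_\om}$. The reproducing formula for $\psi K_z$ at the point $a$ gives
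$$
P_s(\overline\psi K_a)(z)=\overline{P_s(\psi K_z)(a)}=\overline{\psi(a)}K_a(z),\quad z\in\D.
$$
Since $P_s\phi=\phi$, it follows that
$$
\big(f-\overline{\psi(a)}\big)K_a=H^\nu_f(K_a)+P_s(\phi-\overline\psi K_a).
$$
By the boundedness of $P_s$ and \eqref{eq:test}, the right-hand side has $L^q_\nu$-norm at most $CMW(a)(1-|a|)^{-2-s}$. On $\Delta(a,r_0)$ we have $|K_a|\asymp(1-|a|)^{-2-s}$. Thus $\|f-\overline{\psi(a)}\|_{a,r_0}\lesssim MW(a)$ for all $a\in\D$, that is, $[f]\lesssim M$. \qed

\begin{remark}
The same proof gives a criterion of Luecking's type for a single operator. Under the hypotheses of Theorem~\ref{th:main},
$$
\|H^\nu_f\|_{A^p_\om\to L^q_\nu}\asymp\sup_{a\in\D}\ \inf_{h\in\Hol(\D)}\frac{\|f-h\|_{a,r_0}}{W(a)}.
$$
For the upper bound, replace the constants $\lambda_j$ by analytic functions. For the lower bound, take $h=\phi/K_a$.
\end{remark}

\section{Anti-analytic symbols}\label{s:anti}

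\begin{proof}[Proof of Theorem~\ref{th:anti}]
Let $b(f)=\sup_{z\in\D}(1-|z|)|f'(z)|\gamma(z)$. Integrating $f'$ along geodesics gives $|f(\z)-f(z)|\lesssim b(f)/\gamma(z)$ for $\z\in\Delta(z,r)$, so $\|f\|_{\BMO(\Delta)}\lesssim b(f)$. Conversely, Cauchy's estimate and \eqref{eq:holder}, applied to $(f-\widehat f_{r,\nu}(z))\chi_{\Delta(z,r)}$, give
$$
(1-|z|)|f'(z)|\lesssim\frac1{(1-|z|)^2}\int_{\Delta(z,r)}|f-\widehat f_{r,\nu}(z)|\,dA\lesssim\MO_{\nu,q,r}(f)(z).
$$
Thus $b(f)\asymp\|f\|_{\BMO(\Delta)}$. If $f\in A^q_\nu$, then $H^\nu_f=0$ and Theorem~\ref{th:main} applies. It remains to show that each of the two conditions in the statement forces $f\in A^q_\nu$.

If $H^\nu_{\overline f}$ is bounded, then $\overline f-\overline{f(0)}=H^\nu_{\overline f}(1)\in L^q_\nu$. Suppose instead that $b(f)<\infty$, and let $\sigma=\alpha(\om)/(2p)$. By \eqref{eq:D} and $p\le q$, we have $1/\gamma(t)\lesssim(1-t)^{2\sigma}\hn(t)^{-1/q}$, and also $(1-t)^\sigma\lesssim\hn(t)^\theta$ for some $\theta\in(0,1/q)$. Therefore
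$$
|f(z)-f(0)|\lesssim b(f)\int_0^{|z|}(1-t)^{\sigma-1}\hn(t)^{\theta-\frac1q}\,dt\lesssim b(f)\,\hn(z)^{\theta-\frac1q}.
$$
Since $\int_0^1\hn(t)^{\theta q-1}\nu(t)\,dt=\hn(0)^{\theta q}/(\theta q)<\infty$, we conclude that $f\in A^q_\nu$.
\end{proof}

\end{document}
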